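\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T^{\ve}}
\newcommand{\Se}{\mathcal S^{\ve}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Locally periodic unfolding on a doubled cell]{Locally periodic unfolding on a doubled cell:\\ a short proof of the compactness theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the four central compactness theorems of Ptashnyk's locally periodic unfolding method, for all $p\in(1,\infty)$, in domains with and without perforations. On a doubled cell, the limit of the unfolded gradients is a periodic gradient with a known mean, and this forces the corrector to be periodic. No interface terms have to be computed, and no interpolation mesh between different lattices is needed. The matrix describing the microstructure need only be continuous. We also make explicit a geometric condition that is tacit in the original treatment of perforated domains, and treat isolated holes and fibres unconditionally.
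\end{abstract}

\maketitle

\section{Introduction}

Plywood-like composites and many biological tissues are periodic only locally: the orientation and the shape of the periodicity cell change across the material. A standard model \cite{Briane,Pt13} divides the domain $\Omega$ into cubes of side $\ve^r$, $0<r<1$, and fills each cube with a lattice of cells $\ve D(x_n^\ve)Y$. Here $Y$ is the unit cube and the matrix $D$ is frozen at a point $x_n^\ve$ of the cube. The lattices of neighbouring cubes do not fit together.

For a single lattice, oscillations of gradients are described by two-scale convergence \cite{Allaire,Nguetseng} or by periodic unfolding \cite{CDDGZ,CDG}. Ptashnyk \cite{Pt15} extended unfolding to the locally periodic (l-p) model. The central results of that paper, its Theorems 4.1--4.4, identify the limits of unfolded Sobolev functions. In particular, for a sequence bounded in $W^{1,p}$ the unfolded gradients converge, along a subsequence, to $\nabla w+D^{-T}\nabla_yW$ with a periodic corrector $W$.

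Most of the work in \cite{Pt15} concerns the interfaces between the cubes. The periodicity of $W$ is obtained there by comparing, on opposite faces of $Y$, the traces of the unfolded function divided by $\ve$. The interface layers have measure $O(\ve^{1-r})$, so they produce terms of size $\ve^{-r}$. These are paired by means of auxiliary lattices, and leave a limit containing derivatives of $D$. For perforated domains, a finite element interpolant is constructed and continued across the interfaces by a triangulation.

The purpose of this article is to remove both constructions. We compare translates of the unfolded \emph{gradient}. It carries no factor $1/\ve$, so the interface layers can simply be discarded. Its limit is periodic, is a gradient on a doubled cell after multiplication by $D^T$, and has mean $\nabla w$. These three facts give the result. For perforated domains we replace the interpolant by a one-line formula involving cell averages. Apart from weak compactness and basic calculus in Sobolev spaces, we use only Rellich's theorem on balls and the Poincar\'e--Wirtinger inequality on bounded Lipschitz domains.

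Sections~\ref{s:micro} and~\ref{s:def} describe the geometry and the unfolding operators. The four theorems are stated in Section~\ref{s:main}, with the numbers they have in \cite{Pt15}. The first two are proved in Section~\ref{s:proofs}. Section~\ref{s:split} gives the micro-macro decomposition, and Section~\ref{s:perf} completes the proofs for perforated domains. Theorem~\ref{t4} is false for some holes that reach the boundary of the cell, and its proof in \cite{Pt15} relies on a uniform Poincar\'e inequality that is not verified there (Remark~\ref{r:geom}). In Section~\ref{s:fibres} we prove such an inequality for fibres. That section is not needed for isolated holes. Section~\ref{s:disc} comments on the scope of the argument.

Several ingredients come from earlier work. The closest is Griso's estimate of the periodicity defect for a single lattice \cite{Griso}. He unfolds on two adjacent cells, and applies the identity that trades a shift in $y$ for a shift in $x$ both to a function and to its derivatives. The same identity is used in the proof of \cite[Theorem 4.3]{Pt15}, and Lemmas~\ref{l:per} and~\ref{l:micro} below are a version of that argument. What we add is that it also settles the gradient theorem for mismatched lattices, through the classical fact that a periodic gradient with mean zero has a periodic potential. Splitting a function into a macroscopic part and a remainder of order $\ve$ is the strategy of \cite{CDDGZ,CDG,Pt15}. Our splitting uses familiar devices: subtraction of the mean around a hole \cite{CSJP}, comparison of cell averages \cite{AM}, and gluing by a partition of unity \cite{ACDP}.

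Two further results are related. For $p=2$ and without perforations, the two-scale form of Theorem~\ref{t2} was proved in \cite{Pt13}, using oscillating test functions cut off in each cube. The transformation method of \cite{Wiedemann} gives compactness in domains obtained from a periodic one by displacements of order $\ve$; it does not address a variable lattice.

\section{Locally periodic cells and perforations}\label{s:micro}

Let $\Omega\subset\R^d$ be bounded and open, $1<p<\infty$, $0<r<1$ and $Y=(0,1)^d$. Let $x\mapsto D_x$ be a continuous map from $\overline\Omega$ to the invertible $d\times d$ matrices. (In \cite{Pt15}, $\Omega$, $D$ and $D^{-1}$ are Lipschitz.) The parameter $\ve$ runs through a sequence tending to $0$ and is taken small whenever necessary. Constants $C$ do not depend on $\ve$.

For each $\ve$, let $\Omega_n^\ve$, $1\le n\le N_\ve$, be disjoint open cubes of side $\ve^r$ which meet $\Omega$ and whose closures cover $\Omega$. Choose any points $x_n^\ve\in\Omega_n^\ve\cap\Omega$ and any shifts $\tilde x_n^\ve\in\R^d$. Put $D_\ve=D_{x_n^\ve}$ on $\Omega_n^\ve$. By uniform continuity, $D_\ve\to D$ and $D_\ve^{-1}\to D^{-1}$ in $L^\infty(\Omega)$.

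A \emph{cell} is a set $c=\tilde x_n^\ve+\ve D_{x_n^\ve}(\xi+Y)$, $\xi\in\mathbb Z^d$, that is contained in $\Omega_n^\ve$. We write
\[
c=\Phi_c(Y),\qquad \Phi_c(y)=a_c+\ve D_{x_n^\ve}y,\qquad a_c=\tilde x_n^\ve+\ve D_{x_n^\ve}\xi .
\]
The cells are disjoint, have volume at least $\ve^d/C$, and have diameter at most $\kappa\ve$, where $\kappa=\max_x\operatorname{diam}D_xY$. Hence a ball of radius $L\ve$ meets at most $C(L)$ cells.

Let $Y_0\subset Y$ be open with Lipschitz boundary, and let $Y^*=Y\setminus\overline{Y_0}$ be nonempty and connected. The perforated domain, the perforated cells and the cell averages are
\[
\Omega_\ve^*=\Omega\setminus\bigcup_c\Phi_c(\overline{Y_0}),\qquad c^*=\Phi_c(Y^*),\qquad m_c(v)=\frac1{|c^*|}\int_{c^*}v\,dx\quad(c\subset\Omega).
\]
We allow $Y_0=\emptyset$, in which case $Y^*=Y$ and $\Omega^*_\ve=\Omega$.

Set $E=\R^d\setminus(\overline{Y_0}+\mathbb Z^d)$. As usual, $W^{1,p}_{\per}(Y^*)$ consists of the functions whose periodic extension lies in $W^{1,p}(E\cap B)$ for every ball $B$. The \emph{doubled cell} and its perforated version are
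\[
Z=(0,2)^d,\qquad Z^*=Z\cap E .
\]
The integer translates of $Z$ form an open cover of $\R^d$. Therefore a function $W\in W^{1,p}(Z^*)$ restricts to an element of $W^{1,p}_{\per}(Y^*)$ as soon as
\begin{equation}\label{e:per}
W(y+k)=W(y)\qquad\text{for a.e. }y\in Y^*\text{ and all }k\in\{0,1\}^d .
\end{equation}
A function on $Z^*$ satisfying \eqref{e:per} will be called \emph{periodic}.

\section{Definitions of the unfolding operators}\label{s:def}

\begin{definition}[{\cite[Definitions 3.2 and 3.3]{Pt15}}]
For a measurable function $f$ on $\Omega_\ve^*$, the l-p unfolding of $f$ is the function on $\Omega\times Y^*$ given by
\[
\T f(x,y)=f(\Phi_c(y))\quad\text{if $x$ lies in a cell }c\subset\Omega,\qquad \T f(x,y)=0\quad\text{otherwise}.
\]
\end{definition}

This is the operator $\mathcal T_{\mathcal L}^{*,\ve}$ of \cite{Pt15}, and it is $\mathcal T_{\mathcal L}^{\ve}$ when $Y_0=\emptyset$. Away from the interfaces and from $\partial\Omega$, the same formula makes sense on the doubled cell. Put
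\[
G_\ve=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\ve^r\},\qquad G_\ve^*=G_\ve\cap\bigcup_cc^* .
\]
A cell $c\subset\Omega_n^\ve$ is \emph{inner} if $\Phi_c(Z)\subset\Omega_n^\ve\cap G_\ve$. In that case the sets $\Phi_c(Y+k)$, $k\in\{0,1\}^d$, are cells of the same cube, and $\Phi_c(Z^*)=\Phi_c(Z)\cap\Omega_\ve^*$. Let $I_\ve$ be the union of the inner cells.

\begin{definition}
For a measurable function $f$ on $G_\ve\cap\Omega^*_\ve$, the doubled unfolding of $f$ is the function on $\Omega\times Z^*$ given by
\[
\Se f(x,y)=f(\Phi_c(y))\quad\text{if $x$ lies in an inner cell }c,\qquad \Se f(x,y)=0\quad\text{otherwise}.
\]
\end{definition}

\section{Main convergence results}\label{s:main}

We write all limits on the reference cell. The formulation of \cite{Pt15}, on the cells $D_xY$ and $D_xY^*$, is obtained by replacing $W(x,y)$ with $W(x,D_x^{-1}y)$; the spaces on those cells are defined by this substitution. In the first two theorems $Y_0=\emptyset$.

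\begin{theorem}\label{t1}
Let $w^\ve\in W^{1,p}(\Omega)$ and $\|w^\ve\|_{L^p(\Omega)}+\ve\|\nabla w^\ve\|_{L^p(\Omega)}\le C$. Then there is $W\in L^p(\Omega;W^{1,p}_{\per}(Y))$ such that, along a subsequence,
\[
\T w^\ve\wto W\ \text{ in }L^p(\Omega;W^{1,p}(Y)),\qquad
\ve\T\nabla w^\ve\wto D_x^{-T}\nabla_yW\ \text{ in }L^p(\Omega\times Y).
\]
\end{theorem}

\begin{theorem}\label{t2}
Let $w^\ve\wto w$ in $W^{1,p}(\Omega)$. Then there is $W\in L^p(\Omega;W^{1,p}_{\per}(Y))$ such that, along a subsequence,
\[
\T w^\ve\wto w\ \text{ in }L^p(\Omega;W^{1,p}(Y)),\qquad
\T\nabla w^\ve\wto\nabla w+D_x^{-T}\nabla_yW\ \text{ in }L^p(\Omega\times Y).
\]
\end{theorem}

The other two theorems concern perforated domains.

\begin{theorem}\label{t3}
Let $w^\ve\in W^{1,p}(\Omega^*_\ve)$ and $\|w^\ve\|_{L^p(\Omega_\ve^*)}+\ve\|\nabla w^\ve\|_{L^p(\Omega_\ve^*)}\le C$. Then there is $W\in L^p(\Omega;W^{1,p}_{\per}(Y^*))$ such that, along a subsequence,
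\[
\T w^\ve\wto W\ \text{ in }L^p(\Omega;W^{1,p}(Y^*)),\qquad
\ve\T\nabla w^\ve\wto D_x^{-T}\nabla_yW\ \text{ in }L^p(\Omega\times Y^*).
\]
\end{theorem}

\begin{theorem}\label{t4}
Let the perforations be as in Assumption~\ref{a:geom} below, and let $\|w^\ve\|_{W^{1,p}(\Omega_\ve^*)}\le C$. Then there are $w\in W^{1,p}(\Omega)$ and $W\in L^p(\Omega;W^{1,p}_{\per}(Y^*))$ such that, along a subsequence,
\begin{align*}
\T w^\ve&\wto w&&\text{weakly in }L^p(\Omega;W^{1,p}(Y^*)),\\
\T\nabla w^\ve&\wto\nabla w+D_x^{-T}\nabla_yW&&\text{weakly in }L^p(\Omega\times Y^*),\\
\T w^\ve&\to w&&\text{strongly in }L^p_{\loc}(\Omega;W^{1,p}(Y^*)).
\end{align*}
\end{theorem}

\begin{assumption}\label{a:geom}
At least one of the following holds.
\begin{itemize}
\item[(a)] \emph{Isolated holes:} $\overline{Y_0}\subset Y$.
\item[(b)] \emph{Fibres:} $d\ge3$, $\overline{Y_0}\subset[0,1]\times(0,1)^{d-1}$, and $Y^*$ is a Lipschitz domain.
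\item[(c)] \emph{Any perforations with a local Poincar\'e inequality:} for each $L>0$ there is $M>0$ such that
\begin{equation}\label{e:P}
\|v-m_{c'}(v)\|_{L^p(c^*)}\le M\ve\,\|\nabla v\|_{L^p(\Omega_\ve^*\cap B(a_c,M\ve))}
\end{equation}
whenever $\ve<1/M$, $v\in W^{1,p}(\Omega_\ve^*)$, and $c,c'\subset\Omega$ are cells, possibly equal, with $|a_c-a_{c'}|\le L\ve$ and $B(a_c,M\ve)\subset\Omega$.
\end{itemize}
\end{assumption}

\begin{remark}\label{r:geom}
Assumption~\ref{a:geom} does not appear in the statement of \cite[Theorem 4.4]{Pt15}, but it excludes nothing that is proved there. Cases (a) and (b) are the two geometries considered in \cite[Section 9]{Pt15}. For general holes, the proof of \cite[Lemma 6.4]{Pt15} uses uniform Poincar\'e inequalities on perforated patches of diameter $O(\ve)$. From them it bounds $\nabla\mathcal Qv$ and $\ve^{-1}(v-\mathcal Qv)$, where $\mathcal Q$ is the interpolant, on each element by $\nabla v$ on the surrounding patch. Whenever these bounds hold, the Poincar\'e inequality for $\mathcal Qv$ on a ball containing $c$ and $c'$ gives (c).

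Connectedness of $Y^*$ alone is not enough. Take $\Omega=(-1,1)^2$, $D$ the identity, $r=1/2$, $\ve=j^{-2}$, the cubes of the grid $j^{-1}\mathbb Z^2$, the cells of the grid $\ve\mathbb Z^2$, and $Y_0=(0,\frac12)\times(0,1)$. The closed holes cover $\Omega\cap\{x_1=0\}$. So $w^\ve=\chi_{\{x_1>0\}}$ has zero gradient in $\Omega_\ve^*$, while its unfolded limit $\chi_{\{x_1>0\}}$ is not in $W^{1,p}(\Omega)$. The same happens with a connected set $E$: take the cross $Y^*=\{y\in Y:\min_i|y_i-\frac12|<\frac18\}$, and translate both grids by $\ve e_2/2$ in the half-plane $x_1>0$.
\end{remark}

\section{Unfolding on the doubled cell: Proofs of convergence results}\label{s:proofs}

We begin with the elementary properties of the two operators. The chain rule gives
\begin{equation}\label{e:chain}
\nabla_y\T f=\ve D_\ve^T\,\T\nabla f,\qquad \nabla_y\Se f=\ve D_\ve^T\,\Se\nabla f .
\end{equation}
The Jacobian of $\Phi_c$ is $|c|$, so
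\begin{equation}\label{e:int}
\int_{c\times Y^*}\T f\,dy\,dx=\int_{c^*}f\,dx\qquad\text{for every cell }c\subset\Omega .
\end{equation}
Apply this to $|f|^p$. Since a cell lies in at most $2^d$ of the sets $\Phi_c(Z)$ with $c$ inner, we get
\begin{equation}\label{e:norm}
\|\T f\|_{L^p(\Omega\times Y^*)}\le\|f\|_{L^p(\Omega_\ve^*)},\qquad
\|\Se f\|_{L^p(\Omega\times Z^*)}\le2^{d/p}\|f\|_{L^p(G_\ve^*)} .
\end{equation}

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(i)] $|\Omega\setminus I_\ve|\to0$.
\item[(ii)] If $\T f^\ve$ is bounded in $L^p(\Omega\times Y^*)$ or in $L^p(\Omega;W^{1,p}(Y^*))$, then $\T f^\ve-\Se f^\ve\wto0$ in that space.
\item[(iii)] If $f^\ve\in L^p(G_\ve)$ and $f^\ve\to f$ in $L^p_{\loc}(\Omega)$, then $\T f^\ve\to f$ in $L^p(G\times Y^*)$ for every open $G\Subset\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A point of $\Omega\cap\Omega_n^\ve$ lies in the closure of an inner cell unless it is within $2\kappa\ve$ of $\partial\Omega_n^\ve$ or within $\ve^r+2\kappa\ve$ of $\partial\Omega$. Points of the first kind fill a fraction $O(\ve^{1-r})$ of each cube, and the total volume of the cubes is bounded. Points of the second kind form subsets of $\Omega$ that decrease to the empty set.

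(ii) On $\Omega\times Y^*$ the difference is $\chi_{\Omega\setminus I_\ve}(x)\,\T f^\ve$. Use (i) and H\"older's inequality.

(iii) Let $G\Subset G'\Subset\Omega$ and $\varphi\in C_c(\Omega)$. By \eqref{e:int}, for small $\ve$,
\[
\|\T f^\ve-f\|_{L^p(G\times Y^*)}\le\|f^\ve-\varphi\|_{L^p(G')}+\|\T\varphi-\varphi\|_{L^p(\Omega\times Y^*)}+\|\varphi-f\|_{L^p(G')} .
\]
The middle term tends to $0$ by (i) and uniform continuity. Now let $\varphi\to f$ in $L^p(G')$.
\end{proof}

The next lemma is our only source of periodicity. It assumes no regularity of $f^\ve$.

\begin{lemma}\label{l:per}
If $\Se f^\ve\wto F$ in $L^p(\Omega\times Z^*)$, then $F(x,\cdot)$ is periodic for a.e.\ $x\in\Omega$.
\end{lemma}

\begin{proof}
Fix $k\in\{0,1\}^d$ and define $\tau_\ve:I_\ve\to\Omega$ by $\tau_\ve x=x+\ve D_\ve(x)k$. In each cube this is a single translation, taking inner cells to cells of that cube. Thus $\tau_\ve$ is injective and preserves measure. The set $J_\ve=\{x\in I_\ve:\tau_\ve x\in I_\ve\}$ therefore satisfies
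\[
|\Omega\setminus\tau_\ve J_\ve|=|\Omega\setminus J_\ve|\le2|\Omega\setminus I_\ve|\to0 .
\]
For $x\in J_\ve$ and $y\in Y^*$ we have $\Se f^\ve(x,y+k)=\Se f^\ve(\tau_\ve x,y)$. Hence, for $\varphi\in C_c(\Omega\times Y^*)$,
\[
\int_{J_\ve\times Y^*}\Se f^\ve(x,y+k)\,\varphi(x,y)\,dy\,dx
=\int_{\tau_\ve J_\ve\times Y^*}\Se f^\ve(x,y)\,\varphi(\tau_\ve^{-1}x,y)\,dy\,dx .
\]
Since $|\tau_\ve^{-1}x-x|\le\kappa\ve$, the test functions on both sides, extended by zero, converge to $\varphi$ strongly in $L^{p'}(\Omega\times Y^*)$, where $p'=p/(p-1)$. In the limit, $\int F(x,y+k)\varphi=\int F(x,y)\varphi$.
\end{proof}

We apply this lemma twice, first to functions and then to gradients.

\begin{lemma}\label{l:micro}
Let $z^\ve\in W^{1,p}(G_\ve\cap\Omega_\ve^*)$ and $\|z^\ve\|_{L^p(G_\ve^*)}+\ve\|\nabla z^\ve\|_{L^p(G^*_\ve)}\le C$. Then there is $W\in L^p(\Omega;W^{1,p}(Z^*))$, periodic in $y$, such that along a subsequence
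\[
\Se z^\ve\wto W\ \text{ in }L^p(\Omega;W^{1,p}(Z^*)),\qquad \ve\Se\nabla z^\ve\wto D_x^{-T}\nabla_yW\ \text{ in }L^p(\Omega\times Z^*).
\]
\end{lemma}

\begin{proof}
By \eqref{e:chain} and \eqref{e:norm}, $\Se z^\ve$ is bounded in the reflexive space $L^p(\Omega;W^{1,p}(Z^*))$. Any weak limit $W$ is periodic by Lemma~\ref{l:per}. The second convergence follows from \eqref{e:chain}.
\end{proof}

\begin{lemma}\label{l:macro}
Let $Y_0=\emptyset$, $u^\ve\in W^{1,p}(G_\ve)$ and $\chi_{G_\ve}\nabla u^\ve\wto g$ in $L^p(\Omega)$. Then there is $W\in L^p(\Omega;W^{1,p}(Z))$, periodic in $y$, such that along a subsequence
\[
\Se\nabla u^\ve\wto g+D_x^{-T}\nabla_yW\quad\text{in }L^p(\Omega\times Z).
\]
\end{lemma}

\begin{proof}
Let $V^\ve$ be $\ve^{-1}\Se u^\ve$ minus its mean over $y\in Z$. Then $\nabla_yV^\ve=D_\ve^T\Se\nabla u^\ve$ is bounded in $L^p(\Omega\times Z)$. By the Poincar\'e--Wirtinger inequality on $Z$, a subsequence of $V^\ve$ converges weakly in $L^p(\Omega;W^{1,p}(Z))$ to some $V$, and
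\[
\Se\nabla u^\ve\wto F:=D_x^{-T}\nabla_yV .
\]
By Lemma~\ref{l:per}, $F$ is periodic. To find its mean, take $\varphi\in C_c(\Omega)$. By \eqref{e:int},
\[
\int_{\Omega\times Y}\Se\nabla u^\ve\;\Se\varphi\,dy\,dx=\int_{I_\ve}\varphi\,\nabla u^\ve\,dx .
\]
Both $\Se\varphi$ and $\chi_{I_\ve}\varphi$ converge to $\varphi$ strongly in $L^{p'}$, so $\int_YF(x,y)\,dy=g(x)$.

Put $W(x,y)=V(x,y)-g(x)\cdot D_xy$. For a.e.\ $x$, the gradient $\nabla_yW=D_x^T(F-g)$ is periodic and has mean zero over $Y$. By periodicity of the gradient, $W(x,y+e_j)-W(x,y)$ is independent of $y$ in the box $Z\cap(Z-e_j)$. Averaging over $y\in Y$, we find that its value is
\[
\int_0^1\!\!\int_Y\partial_{y_j}W(x,y+te_j)\,dy\,dt=\int_Y\partial_{y_j}W(x,y)\,dy=0 .
\]
This holds for $j=1,\dots,d$, so $W$ is periodic.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t1}]
Apply Lemma~\ref{l:micro} with $Y_0=\emptyset$ and $z^\ve=w^\ve$, and restrict to $y\in Y$. By \eqref{e:chain}, \eqref{e:norm} and Lemma~\ref{l:basic}(ii), we may replace $\Se$ by $\T$.
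\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t2}]
The convergence of $\T\nabla w^\ve$ follows from Lemma~\ref{l:macro}, with $u^\ve=w^\ve$ and $g=\nabla w$, and Lemma~\ref{l:basic}(ii). The sequence $\T w^\ve$ is bounded in $L^p(\Omega;W^{1,p}(Y))$. By Rellich's theorem $w^\ve\to w$ in $L^p_{\loc}(\Omega)$, so Lemma~\ref{l:basic}(iii) shows that $w$ is its only weak limit point.
\end{proof}

\section{Micro-macro decomposition: Cell averages}\label{s:split}

Lemma~\ref{l:macro} needs no information on the form of $u^\ve$. For this reason any decomposition with the following bounds will serve.

\begin{lemma}\label{l:split}
Under Assumption~\ref{a:geom}, for small $\ve$ and every $v\in W^{1,p}(\Omega_\ve^*)$ there is $u\in W^{1,p}(G_\ve)$ with
\[
\|u\|_{W^{1,p}(G_\ve)}\le C\|v\|_{W^{1,p}(\Omega_\ve^*)},\qquad \|v-u\|_{L^p(G_\ve^*)}\le C\ve\|\nabla v\|_{L^p(\Omega_\ve^*)} .
\]
\end{lemma}

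\begin{proof}
Write $m_c=m_c(v)$, and note that $\ve^{d/p}|m_c|\le C\|v\|_{L^p(c^*)}$. Since $r<1$, sets of diameter $O(\ve)$ that meet $G_\ve$ lie in $\Omega$ when $\ve$ is small.

\emph{Case} (a). Fix $\eta\in C_c^\infty(Y)$ equal to $1$ near $\overline{Y_0}$. In each cell $c$ that meets $G_\ve$, put
\[
u=v-(\eta\circ\Phi_c^{-1})\,(v-m_c)\ \text{ on }c^*,\qquad u=m_c\ \text{ on }c\setminus c^*,
\]
and put $u=v$ in the rest of $G_\ve$. Then $u=m_c$ near the hole and $u=v$ near $\partial c$, so $u\in W^{1,p}(G_\ve)$. The Poincar\'e--Wirtinger inequality on the Lipschitz domain $Y^*$ gives $\|v-m_c\|_{L^p(c^*)}\le C\ve\|\nabla v\|_{L^p(c^*)}$. Hence
\[
\|v-u\|_{L^p(c^*)}+\ve\|\nabla u\|_{L^p(c)}\le C\ve\|\nabla v\|_{L^p(c^*)},\qquad \|u\|_{L^p(c)}\le C\|v\|_{L^p(c^*)} .
\]
Sum the $p$-th powers over $c$.

\emph{Case} (c). Let $R=4\sqrt d\,\kappa$ and $B_c=B(a_c,R\ve)\supset c$. These balls cover $\Omega$. Indeed, each point of $\overline{\Omega_n^\ve}$ is within $2\sqrt d\,\kappa\ve$ of a point of the cube at distance at least $2\kappa\ve$ from its boundary, and the latter point lies in the closure of a cell. Fix $\zeta\in C_c^\infty(B(0,2R))$ with $\zeta\ge0$ and $\zeta=1$ on $B(0,R)$. On $\Omega$ define
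\[
\phi_c(x)=\frac{\zeta((x-a_c)/\ve)}{\sum_{c'}\zeta((x-a_{c'})/\ve)},\qquad u=\sum_{c\subset\Omega}m_c\,\phi_c .
\]
The denominator is at least $1$ and has a bounded number of nonzero terms. Thus $\sum_c\phi_c=1$ and $|\nabla\phi_c|\le C/\ve$.

Take $M$ from (c) for $L=3R$. Let $B_c$ meet $G_\ve$, and put $\delta_c=\|\nabla v\|_{L^p(\Omega^*_\ve\cap B(a_c,M\ve))}$. On $B_c$,
\[
u-m_c=\sum_{c':\,|a_{c'}-a_c|\le3R\ve}(m_{c'}-m_c)\,\phi_{c'} .
\]
The number of terms is bounded, and $\ve^{d/p}|m_{c'}-m_c|\le C\ve\delta_c$ by \eqref{e:P} and H\"older's inequality. Together with \eqref{e:P} for $c'=c$, this gives
\[
\|v-m_c\|_{L^p(c^*)}+\|u-m_c\|_{L^p(B_c)}+\ve\|\nabla u\|_{L^p(B_c)}\le C\ve\delta_c .
\]
The balls $B(a_c,M\ve)$ have bounded overlap, so $\sum_c\delta_c^p\le C\|\nabla v\|^p_{L^p(\Omega_\ve^*)}$. Summing $p$-th powers and using the bound on $|m_c|$ proves both estimates.

\emph{Case} (b) reduces to case (c) by Lemma~\ref{l:fibre}, whose proof is independent of this section.
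\end{proof}

\section{Perforated domains: Proofs of convergence results}\label{s:perf}

\begin{proof}[\bf Proof of Theorem~\ref{t3}]
Apply Lemma~\ref{l:micro} to $z^\ve=w^\ve$, restrict to $y\in Y^*$, and replace $\Se$ by $\T$ as in the proof of Theorem~\ref{t1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t4}]
Let $u^\ve$ be given by Lemma~\ref{l:split} for $v=w^\ve$, and write
\[
w^\ve=u^\ve+\ve z^\ve\qquad\text{on }G_\ve\cap\Omega_\ve^* .
\]
The sets $G_\ve$ exhaust $\Omega$. By Rellich's theorem and a diagonal argument, a subsequence of $u^\ve$ converges in $L^p_{\loc}(\Omega)$ to some $w$. Since $\chi_{G_\ve}u^\ve$ and $\chi_{G_\ve}\nabla u^\ve$ are bounded in $L^p(\Omega)$, we have $w\in W^{1,p}(\Omega)$ and $\chi_{G_\ve}\nabla u^\ve\wto\nabla w$.

Thus Lemma~\ref{l:macro} applies to $u^\ve$, unfolded on all of $Z$. By Lemma~\ref{l:split}, Lemma~\ref{l:micro} applies to $z^\ve$. Call the two periodic limits $W'$ and $W''$. Along a further subsequence,
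\[
\Se\nabla w^\ve=\Se\nabla u^\ve+\ve\Se\nabla z^\ve\wto\nabla w+D_x^{-T}\nabla_y(W'+W'')\qquad\text{in }L^p(\Omega\times Z^*).
\]
Lemma~\ref{l:basic}(ii) gives the assertion on gradients, with $W=W'+W''$ restricted to $\Omega\times Y^*$.

For open $G\Subset\Omega$, Lemma~\ref{l:basic}(iii) and \eqref{e:int} give $\T w^\ve=\T u^\ve+\ve\T z^\ve\to w$ in $L^p(G\times Y^*)$. Moreover, $\|\nabla_y\T w^\ve\|_{L^p(\Omega\times Y^*)}\le C\ve$ by \eqref{e:chain}. This proves the strong convergence. The weak convergence on all of $\Omega$ follows, because $\T w^\ve$ is bounded in $L^p(\Omega;W^{1,p}(Y^*))$.
\end{proof}

\section{The local Poincar\'e inequality for fibrous microstructures}\label{s:fibres}

Throughout this section Assumption~\ref{a:geom}(b) holds. The main example is the cylinder
\[
Y_0=\{y\in(0,1)^3:|(y_2,y_3)-(\tfrac12,\tfrac12)|<a\},\qquad 0<a<\tfrac12,
\]
which models plywood-like structures. We first show that the ends of the fibres cannot close off an interface, however the cells are shifted.

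\begin{lemma}\label{l:conn}
If the cubes $b_i+Y$ are pairwise disjoint, then the open set $U=\R^d\setminus\bigcup_i(b_i+\overline{Y_0})$ is connected.
\end{lemma}

\begin{proof}
Let $\sigma$ be locally constant on $U$. It is constant on each set $U\cap(b_i+Y)=b_i+Y^*$. Extend it by this constant to $b_i+Y$. It is now locally constant on $\R^d\setminus N$, where $N$ is the union of the \emph{upper caps} $b_i+(\overline{Y_0}\cap\{y_1=1\})$ and the \emph{lower caps} $b_i+(\overline{Y_0}\cap\{y_1=0\})$. Each cap is a compact subset of the relative interior of the corresponding face, and $N$ is closed.

No hyperplane $H_t=\{y_1=t\}$ is contained in $N$. To see this, let $\Sigma$ be the relative boundary of an upper face lying in $H_t$, or of any unit $(d-1)$-cube in $H_t$ if there is no such face. The upper faces in $H_t$ have disjoint relative interiors, so $\Sigma$ meets no upper cap. The lower caps that meet $\Sigma$ are finitely many disjoint compact sets, each of smaller diameter than $\Sigma$. They cannot cover $\Sigma$, which is connected because $d\ge3$.

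For $t$ outside a countable set, $H_t$ misses $N$, so $\sigma$ has a constant value $s(t)$ on $H_t$. For any $t_0\in\R$, a small ball around a point of $H_{t_0}\setminus N$ shows that $s$ is constant near $t_0$, where defined. Hence $s$ is constant, and by density so is $\sigma$.
\end{proof}

A compactness argument turns connectedness into a uniform estimate.

\begin{lemma}\label{l:fibre}
In Assumption~\ref{a:geom}, {\rm(b)} implies {\rm(c)}.
\end{lemma}

\begin{proof}
Otherwise there is $L$ such that, for each $M=j\in\mathbb N$, inequality \eqref{e:P} fails for some admissible $\ve_j<1/j$, $c_j$, $c_j'$ and $v_j$. Change variables by $\Phi_{c_j}^{-1}$. Then $c_j$ becomes $Y$, and every cell takes the form $b+AY$. The number of cells meeting a fixed ball is bounded independently of $j$. For these cells $A$ tends uniformly to the identity, since their matrices $D$ are frozen at points $O(\ve_j^r)$ apart.

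List the cells in order of increasing $|b|$. Pass to a diagonal subsequence along which, for each $i$, the $i$-th corner converges in $\R^d\cup\{\infty\}$; a missing corner counts as $\infty$. The finite limits $b_i$ give pairwise disjoint cubes $b_i+Y$. Among them are $Y$ and, after a further extraction, the limit $b'+Y$ of the cells $\Phi_{c_j}^{-1}(c_j')=b_j'+A_j'Y$.

Fix a ball $B\Subset Y^*$. By Lemma~\ref{l:conn}, there is a connected finite union of open balls $O\Subset U$ that contains $\overline B$ and $b'+\overline B$. For large $j$, the set $O$ misses all transformed holes and contains $b_j'+A_j'B$. Consider the chain
\[
Y^*,\qquad O,\qquad b_j'+A_j'Y^* .
\]
Consecutive sets overlap in measure bounded below. If $v_P$ denotes the mean of $v$ over $P$, then
\[
|P\cap P'|^{1/p}\,|v_P-v_{P'}|\le\|v-v_P\|_{L^p(P)}+\|v-v_{P'}\|_{L^p(P')} .
\]
Applied to the balls forming $O$, this shows that $O$ satisfies a Poincar\'e--Wirtinger inequality. The other two sets satisfy one too, with constants independent of $j$. Applied along the chain to $\tilde v_j=v_j\circ\Phi_{c_j}$, it then gives
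\[
\|\tilde v_j-m_{c_j'}(v_j)\|_{L^p(Y^*)}\le C\|\nabla\tilde v_j\|_{L^p(Y^*\cup\,O\,\cup\,(b_j'+A_j'Y^*))} .
\]
For large $j$, the map $\Phi_{c_j}$ takes the three sets into $\Omega^*_{\ve_j}\cap B(a_{c_j},j\ve_j)$. Changing variables back, we obtain \eqref{e:P} for $v_j$ with $M=j$ and $j$ large. This is a contradiction.
\end{proof}

\section{Discussion}\label{s:disc}

Theorems~\ref{t1}--\ref{t3} use only one fact about the interface layers, namely that their measure tends to zero. The term $\nabla w$ is identified by taking a mean, with no integration by parts in $x$. This is why derivatives of $D$ never appear, and why the theorems hold for continuous $D$, arbitrary shifts of the lattices and any bounded open set $\Omega$.

In Theorem~\ref{t4} the interfaces do matter, as Remark~\ref{r:geom} shows, but they enter only through Lemma~\ref{l:split}. For isolated holes even that lemma is proved one cell at a time.

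We have not revisited the results of \cite{Pt15} on oscillating surfaces, whose proofs use neither of the two constructions removed here, or the application to signalling in tissues. The argument gives no rates of convergence.

\end{document}
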